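\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Gaussian minimizers theorem]{A short proof that positive Gaussian kernels have Gaussian minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Barthe and Wolff that centered Gaussian functions determine the best constant in inverse Brascamp--Lieb inequalities. We replace the integrals of the functions with positive exponents by Gaussian $L^p$ quasi-norms with $p<1$. The new functional is of the same type as the old one, and it attains its minimum over centered Gaussian functions. A semigroup computation shows that this minimum is global, and it remains to let $p$ tend to $1$.
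\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Lieb \cite{Lieb} proved that for positive exponents $c_k$ and a positive semi-definite quadratic form $\mathcal Q$, the best constant in
\[
\int_H e^{-\mathcal Q(x)}\prod_{k=1}^m f_k^{c_k}(B_kx)\,dx\le C\prod_{k=1}^m\Big(\int_{H_k}f_k\Big)^{c_k}
\]
can be found by testing centered Gaussian functions. Several classical inequalities have the same shape but go in the opposite direction, and involve exponents of both signs. Examples are the inverse Young inequality \cite{BL} and Borell's reverse hypercontractivity \cite{Borell}. Chen, Dafnis and Paouris \cite{CDP} obtained a large family of such inequalities, now called geometric, by an elementary semigroup argument. The general counterpart of Lieb's theorem is due to Barthe and Wolff \cite{BW}.

The geometric inequalities cover the situations where the Gaussian problem has a minimizer. The difficulty of the general theorem is that there may be none, as for the ratio $\int_\R e^{x^2}f(x)\,dx/\int_\R f$. Earlier proofs deal with this in different ways.

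Barthe and Wolff use optimal transport, which needs no minimizer. Their proof relies on Caffarelli's regularity theory, on a decomposition of $\mathcal Q$, on the surjectivity of a non-linear change of variables and on three rounds of approximation. For $\mathcal Q=0$, the theorem also follows from the forward-reverse Brascamp--Lieb inequality. Liu, Courtade, Cuff and Verd\'u \cite{LCCV} prove the latter by entropic duality and a doubling argument. Courtade and Liu \cite{CL} prove it by entropic duality, stochastic calculus and an induction over critical subspaces; see also \cite{Wat} for the density of geometric data in that setting.

The work closest to ours is that of Bez and Nakamura \cite{BN}, who recover the full theorem by heat flow. Following Bennett, Carbery, Christ and Tao \cite{BCCT}, they restrict the inputs to functions already smoothed by a heat equation, and they also enlarge the datum in order to obtain minimizers. Their Gaussian problem carries matrix constraints, so its minimizers need not lead to geometric data. They therefore develop a more general monotonicity argument, which yields a stronger, regularized theorem.

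We keep from \cite{BCCT,BN} the plan of modifying the problem until it has a Gaussian extremizer. Our contribution is a modification which places no constraint on the functions or on the matrices. The minimizer is then an ordinary critical point, the geometric inequality applies as it stands, and the modification is removed by dominated convergence. Apart from textbook properties of the Ornstein--Uhlenbeck semigroup, everything we use is proved below.

\subsection{Notation and main result}
Let $0\le m^+\le m$, let $H,H_1,\dots,H_m$ be Euclidean spaces and let $B_k\colon H\to H_k$ be surjective linear maps. Throughout, the index $i$ runs over $1,\dots,m^+$, the index $j$ over $m^++1,\dots,m$, and $k$ over $1,\dots,m$. We are given exponents $c_i>0>c_j$ and a quadratic form $\mathcal Q(x)=\pi\scalar{Qx,x}$ on $H$, with $Q$ self-adjoint. We write $s^+(\mathcal Q)$ for the largest dimension of a subspace on which $\mathcal Q$ is positive definite, and
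\[
B_+=(B_1,\dots,B_{m^+})\colon H\to H_1\times\dots\times H_{m^+}.
\]
For a tuple $f=(f_k)$ of non-negative measurable functions with $0<\int_{H_k}f_k<\infty$, set
\[
J(f)=\frac{\int_H e^{-\mathcal Q(x)}\prod_k f_k^{c_k}(B_kx)\,dx}{\prod_k\big(\int_{H_k}f_k\big)^{c_k}},
\]
with the convention $0\cdot\infty=0$ in the integrand. The preimage of a null set under $B_k$ is null, so we may assume that the $f_k$ take finite values.

A centered Gaussian function is a function $g_S(y)=e^{-\pi\scalar{Sy,y}}$ with $S$ positive definite. The infimum of $J$ over tuples of such functions is denoted by $\inf_{\mathcal{CG}}J$. On each Euclidean space we write $g=g_{\Id}$, and $\gamma$ is the probability measure with density $g$.

\begin{theorem}[{Barthe--Wolff \cite[Theorem 1.4]{BW}}]\label{thm:main}
Assume that
\begin{equation}\label{eq:hyp}
B_+\text{ is onto}\qquad\text{and}\qquad \dim H\ge s^+(\mathcal Q)+\sum_i\dim H_i .
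\end{equation}
Then $\inf J=\inf_{\mathcal{CG}}J$.
\end{theorem}

The other two forms of this principle given in \cite{BW} are derived in Remark~\ref{rem:variants}. We do not address the separate question, also settled in \cite{BW}, of when the infimum is positive.

Section~\ref{sec:well} disposes of the case where $J$ is infinite on all centered Gaussian functions, and extracts from \eqref{eq:hyp} the one consequence that we need. Section~\ref{sec:proof} contains the new argument, which reduces the theorem to the case where a Gaussian minimizer exists. That case is treated in Section~\ref{sec:geom}, by the method of \cite{CDP}.

\section{Well-posedness of the minimization problem}\label{sec:well}

\subsection{Calculations for centered Gaussian functions}
For a tuple $A=(A_k)$ of self-adjoint maps $A_k\colon H_k\to H_k$, put
\[
M(A)=Q+\sum_k c_kB_k^*A_kB_k .
\]
Let $\Lambda$ be the open set of tuples for which $M(A)$ and all the $A_k$ are positive definite. We abbreviate $(g_{A_1},\dots,g_{A_m})$ to $g_A$. Since $\int g_S=(\det S)^{-1/2}$,
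\begin{equation}\label{eq:gauss}
J(g_A)^{-2}=R(A):=\frac{\det M(A)}{\prod_k(\det A_k)^{c_k}}\qquad\text{for }A\in\Lambda,
\end{equation}
and $J=+\infty$ on all other tuples of centered Gaussian functions.

\subsection{The degenerate case}
The next lemma corresponds to \cite[Propositions 2.2 and 2.4]{BW}. The compactness argument in its first paragraph is taken from there.

\begin{lemma}\label{lem:degenerate}
If $B_+$ is onto and $\Lambda=\emptyset$, then $J(f)=+\infty$ for every $f$.
\end{lemma}

\begin{proof}
For $t>0$, the map $Q+t\sum_iB_i^*B_i$ is not positive definite. Otherwise $A_i=(t/c_i)\Id$ and $A_j=\varepsilon\Id$ would define a point of $\Lambda$ for small $\varepsilon>0$. So there are unit vectors $v_t$ with $\scalar{Qv_t,v_t}+t|B_+v_t|^2\le0$. A limit point as $t\to\infty$ is a unit vector $v$ with $B_+v=0$ and $\mathcal Q(v)\le0$.

If $h\ge0$ is integrable and $w\ne0$, then $\sum_{n\in\Z}h(y+nw)<\infty$ for almost every $y$, as one sees by integrating over the slab $\{0\le\scalar{y,w}<|w|^2\}$. Suppose that $F=e^{-\mathcal Q}\prod_kf_k^{c_k}\circ B_k$ is integrable. Then for almost every $x$, the sequence $F(x+nv)$ tends to $0$ as $|n|\to\infty$, and each sequence $f_j(B_jx+nB_jv)$ is bounded, being either summable or constant. Since $B_+$ is onto, the set where all the $f_i(B_ix)$ are positive has positive measure, and we pick such an $x$ in it. Changing the sign of $v$ if necessary, we have $\scalar{Qx,v}\le0$, hence $\mathcal Q(x+nv)\le\mathcal Q(x)$ for $n\ge0$. Now every factor of $F(x+nv)$ is bounded below by a positive constant for $n\ge0$, a contradiction.
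\end{proof}

\subsection{A consequence of the dimension condition}
The following lemma takes the place of the decomposition of $\mathcal Q$ in \cite[Lemma 3.1]{BW}.

\begin{lemma}\label{lem:lift}
Assume \eqref{eq:hyp} and $\Lambda\neq\emptyset$. For every $y\in H_1\times\dots\times H_{m^+}$ there is $u\in H$ with $B_+u=y$ and $\mathcal Q(u)\le0$.
\end{lemma}

\begin{proof}
If $y=0$, take $u=0$. Otherwise write $B_+^{-1}(y)=u_0+N$, where $N=\ker B_+$ and $u_0\notin N$. For $A\in\Lambda$ and $x\in N\setminus\{0\}$ we have $\scalar{Qx,x}\ge\scalar{M(A)x,x}>0$. If $\mathcal Q$ were also positive on all of $u_0+N$, then by homogeneity it would be positive definite on $N\oplus\R u_0$. This is impossible, because $\dim N\ge s^+(\mathcal Q)$ by \eqref{eq:hyp}.
\end{proof}

\begin{remark}\label{rem:variants}
Theorems 2.9 and 2.11 of \cite{BW} assume that $\mathcal Q$ is positive definite on $\ker B_+$, instead of assuming that $B_+$ is onto. Both follow from Theorem~\ref{thm:main}; this remark is not used in its proof.

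If the inequality in \eqref{eq:hyp} holds, then $\dim\ker B_+\le s^+(\mathcal Q)\le\dim H-\sum_i\dim H_i$. Thus $B_+$ is onto and $\inf J=\inf_{\mathcal{CG}}J$.

If it fails, take $A\in\Lambda$, which exists by the first paragraph of the proof of Lemma~\ref{lem:degenerate}. For $x\in H$ and $b\in H_1\times\dots\times H_m$, completing the square in $x$ gives
\[
\scalar{Qx,x}+\sum_kc_k\scalar{A_k(B_kx-b_k),B_kx-b_k}=\scalar{M(A)(x-Tb),x-Tb}+\sigma(b),
\]
with $T$ linear and $\sigma$ a quadratic form. Comparing signatures, $s^+(\mathcal Q)+\sum_i\dim H_i=\dim H+s^+(\sigma)$, so $\sigma(b)>0$ for some $b$. The value of $J$ on the functions $g_{A_k}(\cdot-tb_k)$ is $e^{-\pi t^2\sigma(b)}J(g_A)$, which tends to $0$ as $t\to\infty$. In both cases, $\inf J$ is the infimum over translates of centered Gaussian functions.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries and strategy}
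We must show that $J(f)\ge\inf_{\mathcal{CG}}J$ for every $f$. By Lemma~\ref{lem:degenerate} we may assume that $\Lambda\ne\emptyset$. We may also assume that $\inf_{\mathcal{CG}}J>0$, that is,
\[
D:=\sup_\Lambda R<\infty .
\]
The proof of the next statement is postponed to Section~\ref{sec:geom}, which does not use the rest of the present section.

\begin{prop}\label{prop:local}
Assume \eqref{eq:hyp}. If $A\mapsto J(g_A)$ has a local minimum at $A\in\Lambda$, then $J(f)\ge J(g_A)$ for every $f$.
\end{prop}

We shall approximate $J$ from above by functionals to which this proposition applies.

\subsection{A modified functional}
Let $0<p<1$. For a non-negative function $h$ with $0<\int h<\infty$, set
\[
N_p(h)=\Big\|\frac hg\Big\|_{L^p(\gamma)}=\Big(\int h^pg^{1-p}\Big)^{1/p}.
\]
H\"older's inequality gives $0<N_p(h)\le\int h$. Since $h^pg^{1-p}\le h+g$, dominated convergence gives $N_p(h)\to\int h$ as $p\to1$. Define
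\[
J_p(f)=J(f)\prod_i\bigg(\frac{\int f_i}{N_p(f_i)}\bigg)^{c_i}.
\]
Then, for every $f$,
\begin{equation}\label{eq:approx}
J_p(f)\ge J(f)\qquad\text{and}\qquad\lim_{p\to1}J_p(f)=J(f).
\end{equation}

The functional $J_p$ is of the same type as $J$. Indeed, put $\tilde f_i=f_i^pg^{1-p}$ and $\tilde f_j=f_j$. Then $f_i^{c_i}=\tilde f_i^{\,c_i/p}g^{-c_i(1-p)/p}$ and $N_p(f_i)^{c_i}=(\int\tilde f_i)^{c_i/p}$. Therefore
\begin{equation}\label{eq:same}
J_p(f)=\tilde J(\tilde f),
\end{equation}
where $\tilde J$ is defined like $J$, with the same maps $B_k$ and with
\[
\tilde c_i=\frac{c_i}p,\qquad\tilde c_j=c_j,\qquad\tilde Q=Q-\frac{1-p}p\sum_ic_iB_i^*B_i .
\]
Since $\tilde Q\le Q$, the index $s^+$ has not increased, and $\tilde J$ satisfies \eqref{eq:hyp} as well.

\subsection{Existence of a Gaussian minimizer}

\begin{lemma}\label{lem:exist}
The function $A\mapsto J_p(g_A)$ attains its infimum on $\Lambda$.
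\end{lemma}

\begin{proof}
For $S$ positive definite with eigenvalues $\lambda_1,\dots,\lambda_d$, let
\[
\rho(S):=\bigg(\frac{N_p(g_S)}{\int g_S}\bigg)^2=\prod_{l=1}^d\frac{\lambda_l}{(p\lambda_l+1-p)^{1/p}}.
\]
Each factor is at most $1$, because $\lambda^p\le p\lambda+1-p$, and it tends to $0$ as $\lambda_l\to0$ or $\lambda_l\to\infty$. So for $\eta>0$, the set $\{\rho\ge\eta\}$ is a compact set of positive definite maps.

By \eqref{eq:gauss}, we have to maximize the continuous function
\[
R_p(A):=J_p(g_A)^{-2}=R(A)\prod_i\rho(A_i)^{c_i}
\]
on $\Lambda$. Let $\delta>0$ be one of its values. It suffices to show that $K=\{A\in\Lambda: R_p(A)\ge\delta\}$ is compact.

On $K$ we have $\rho(A_i)^{c_i}\ge\delta/D$, so each $A_i$ stays in a compact set of positive definite maps. Next, $M(A)>0$ implies $|c_j|B_j^*A_jB_j\le Q+\sum_ic_iB_i^*A_iB_i$. As $B_j$ is onto, each $A_j$ stays bounded. Hence any sequence in $K$ has a subsequence converging to a tuple $A$ with $A_i>0$, $A_j\ge0$ and $M(A)\ge0$. The inequality $R\ge\delta$, valid on $K$, reads
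\[
\det M(A)\prod_j(\det A_j)^{|c_j|}\ge\delta\prod_i(\det A_i)^{c_i},
\]
and it passes to the limit. So $M(A)$ and the $A_j$ are invertible. Thus $A\in\Lambda$, and $A\in K$ by continuity.
\end{proof}

\subsection{Conclusion}
Let $A\in\Lambda$ be a minimizer given by Lemma~\ref{lem:exist}. The substitution $f\mapsto\tilde f$ sends $g_A$ to $g_{\tilde A}$, where $\tilde A_i=pA_i+(1-p)\Id$ and $\tilde A_j=A_j$. The map $A\mapsto\tilde A$ is affine and invertible, so it sends $\Lambda$ onto an open set. By \eqref{eq:same}, $\tilde J$ has a finite local minimum at $g_{\tilde A}$ among centered Gaussian functions. Proposition~\ref{prop:local}, applied to $\tilde J$, now gives for every $f$
\[
J_p(f)=\tilde J(\tilde f)\ge\tilde J(g_{\tilde A})=J_p(g_A)\ge J(g_A)\ge\inf_{\mathcal{CG}}J .
\]
Letting $p\to1$ and using \eqref{eq:approx}, we obtain $J(f)\ge\inf_{\mathcal{CG}}J$. \qed

\section{The geometric Brascamp--Lieb inequality}\label{sec:geom}

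It remains to prove Proposition~\ref{prop:local}. The results of this section are known, and we prove them to make the paper self-contained. We begin with the geometric situation, in which
\begin{equation}\label{eq:geom}
B_kB_k^*=\Id\quad\text{for all }k\qquad\text{and}\qquad Q+\sum_kc_kB_k^*B_k=\Id .
\end{equation}

\subsection{An inequality for quadratic forms}
The following is a version of \cite[Lemma 3.5]{BW}.

\begin{lemma}\label{lem:quad}
Assume \eqref{eq:hyp} and \eqref{eq:geom}. Then for all $v_k\in H_k$,
\[
\Big|\sum_kc_kB_k^*v_k\Big|^2\ge\sum_kc_k|v_k|^2 .
\]
\end{lemma}

\begin{proof}
Since $(\Id,\dots,\Id)\in\Lambda$, Lemma~\ref{lem:lift} provides $u$ with $\scalar{Qu,u}\le0$ and $B_iu=v_i$ for all $i$. With $w=\sum_kc_kB_k^*v_k$, the second identity in \eqref{eq:geom} gives
\[
|w|^2\ge2\scalar{w,u}-|u|^2=\sum_kc_k|v_k|^2-\sum_kc_k|v_k-B_ku|^2-\scalar{Qu,u}.
\]
In the last sum, the terms with $c_k>0$ vanish and the others are non-positive.
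\end{proof}

\subsection{The semigroup argument}
The next statement and its proof are those of Chen, Dafnis and Paouris \cite[Theorem 3(ii)]{CDP}, with the hypotheses in the form of \cite[Theorem 4.7]{BW}.

\begin{prop}\label{prop:geom}
Assume \eqref{eq:hyp} and \eqref{eq:geom}. For all measurable $\phi_k\colon H_k\to[0,\infty)$ with $0<\int\phi_k\,d\gamma<\infty$,
\begin{equation}\label{eq:CDP}
\int_H\prod_k\phi_k^{c_k}(B_kx)\,d\gamma(x)\ge\prod_k\Big(\int_{H_k}\phi_k\,d\gamma\Big)^{c_k}.
\end{equation}
\end{prop}

\begin{proof}
We use the Ornstein--Uhlenbeck semigroup associated with $\gamma$, and its generator:
\[
P_t\phi(y)=\int\phi\big(e^{-2\pi t}y+\sqrt{1-e^{-4\pi t}}\,z\big)\,d\gamma(z),\qquad L=\Delta-2\pi\scalar{y,\nabla}.
\]
For bounded measurable $\phi$ and $t>0$, the function $P_t\phi$ is smooth, its space derivatives are bounded locally uniformly in $t$, and $\partial_tP_t\phi=LP_t\phi$. It tends to $\phi$ in $L^1(\gamma)$ as $t\to0$, and to $\int\phi\,d\gamma$ pointwise as $t\to\infty$. Since $B_kB_k^*=\Id$, the map $B_k$ pushes $\gamma$ forward to $\gamma$, and $L(\psi\circ B_k)=(L\psi)\circ B_k$ for smooth $\psi$.

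Assume first that the $\phi_k$ lie between two positive constants. Put
\[
\psi_k=\log P_t\phi_k,\qquad U=\sum_kc_k\,\psi_k\circ B_k,\qquad F_t=e^U,\qquad v_k=(\nabla\psi_k)\circ B_k .
\]
From $\partial_t\psi_k=L\psi_k+|\nabla\psi_k|^2$ we get $\partial_tF_t=F_t\,(LU+\sum_kc_k|v_k|^2)$. On the other hand, $LF_t=F_t\,(LU+|\nabla U|^2)$ and $\nabla U=\sum_kc_kB_k^*v_k$. By Lemma~\ref{lem:quad}, $\partial_tF_t\le LF_t$. The bounds recalled above allow us to differentiate under the integral and to integrate by parts, so
\[
\frac d{dt}\int F_t\,d\gamma\le\int LF_t\,d\gamma=0 .
\]
By bounded convergence, $\int F_t\,d\gamma$ tends to the left-hand side of \eqref{eq:CDP} as $t\to0$, and to the right-hand side as $t\to\infty$. This proves \eqref{eq:CDP} for such functions.

Assume next only that the $\phi_i$ are bounded above and the $\phi_j$ are bounded away from zero. Apply the first case to $\min(\max(\phi_k,1/n),n)$ and let $n\to\infty$. The integrands on the left are uniformly bounded and those on the right are at most $\phi_k+1$, so both sides converge.

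In general, apply the second case to $\min(\phi_i,n)$ and $\max(\phi_j,1/n)$. This replacement does not increase the left-hand side, and the right-hand side converges as $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
We use the standard reduction to geometric data; compare \cite[Proposition 3.6]{BCCT} and \cite[Remark 4.6]{BW}. Write $M=M(A)$. By \eqref{eq:gauss}, the derivative of $\log R$ at $A$ in a direction $(X_k)$ of self-adjoint maps is
\[
\sum_kc_k\tr\big((B_kM^{-1}B_k^*-A_k^{-1})X_k\big).
\]
It vanishes in every direction, so $B_kM^{-1}B_k^*=A_k^{-1}$ for all $k$. Hence
\[
\hat B_k=A_k^{1/2}B_kM^{-1/2}\qquad\text{and}\qquad\hat Q=M^{-1/2}QM^{-1/2}
\]
satisfy \eqref{eq:geom}. They also satisfy \eqref{eq:hyp}, which is invariant under linear changes of coordinates. Given $f$, define $\phi_k$ by $f_k(y)=g_{A_k}(y)\,\phi_k(A_k^{1/2}y)$. Substituting $x=M^{-1/2}z$ in the numerator of $J(f)$ and $y=A_k^{-1/2}z$ in the denominator, we find
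\[
J(f)=J(g_A)\,\frac{\int_H\prod_k\phi_k^{c_k}(\hat B_kz)\,d\gamma(z)}{\prod_k\big(\int_{H_k}\phi_k\,d\gamma\big)^{c_k}}.
\]
The last ratio is at least $1$ by Proposition~\ref{prop:geom}. This proves Proposition~\ref{prop:local} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
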